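\documentclass{amsart}
\usepackage{amssymb}

\title{On Quantum Max $d$-Cut and complete multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\QMC{\mathrm{QMC}}
\def\bal{\mathrm{bal}}

\begin{document}

\begin{abstract}
Let $G$ be a graph with a $d$-dimensional quantum spin at each vertex. The Quantum Max $d$-Cut problem asks for the largest eigenvalue of the associated Heisenberg Hamiltonian. For $d>2$, the complete multipartite graphs treated so far are cliques, bipartite graphs and, when $d=3$, tripartite graphs. We determine this eigenvalue for all complete multipartite graphs and all $d$. It is the maximum of an elementary expression over an explicit list. For any fixed number of parts the list has polynomial length, even if $d$ grows with the graph. When all parts are large, we find a single optimal term if there are at least $d$ parts. If there are at most $d$, we compute the eigenvalue in polynomial time up to an error depending only on $d$.
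\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Let $G$ be a graph with $n$ vertices and edge set $E$, and let $d\geq 2$. For an edge $uv$, let $S_{uv}$ be the operator on $(\mathbb C^d)^{\otimes n}$ which exchanges the factors $u$ and $v$. We write $\QMC_d(G)$ for the largest eigenvalue of
$$H_G=\sum_{uv\in E}2(I-S_{uv}).$$
Finding it is the {\it Quantum Max $d$-Cut problem}, see \cite{CJKKW, KSV}. Equivalently, one looks for the ground state energy of the $SU(d)$ Heisenberg antiferromagnet on $G$.

Exact answers are rare, and many of them concern the complete multipartite graphs $K_{n_1,\ldots,n_m}$. For $d=2$ these graphs can be handled by the Clebsch--Gordan rule, see \cite{LM, BCEHK}. For general $d$, cliques were solved in \cite{ACG, KSV}, while stars and complete bipartite graphs were treated in \cite{JSZ, KSV}. \v Strekelj \cite{Str} then solved complete tripartite graphs for $d\leq 3$. As far as we know, the following problem has remained open already for three parts.

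\begin{problem} \label{prob}
Determine $\QMC_d(K_{n_1,\ldots,n_m})$ for all $d$, all $m\geq 2$ and all $n_1,\ldots,n_m\geq 1$.
\end{problem}

Schur--Weyl duality lists the eigenvalues in terms of $(m+1)$-tuples of partitions with a non-zero Littlewood--Richardson coefficient. When $d$ is large there are at least $e^{c\sqrt n}$ such tuples, and the difficulty is to locate the best one. We show that it is described by two integers for each part of the graph.

Let $\lambda'$ denote the conjugate of a partition $\lambda$. Put
$$c(\lambda)=\sum_j\binom{\lambda_j}{2}-\sum_s\binom{\lambda'_s}{2},\qquad
\langle\alpha,\beta\rangle=\sum_s\alpha'_s\beta'_s=\sum_{j,k}\min(\alpha_j,\beta_k).$$
Thus $c(\lambda)$ is the sum of the contents of the boxes of $\lambda$. If $L=ua+e$ with $0\leq e<a$, the {\it balanced partition} $\bal(L,a)$ has $e$ rows of length $u+1$ and $a-e$ rows of length $u$. We let $\bal(0,0)$ be empty. On balanced partitions both quantities are elementary. We have
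$$c(\bal(L,a))=a\binom u2+eu-u\binom a2-\binom e2,$$
and if $M=vb+f$ with $0\leq f<b$, then $\langle\bal(L,a),\bal(M,b)\rangle$ equals $bL$ for $u<v$ and $uab+ef$ for $u=v$.

Given $a,r\in\mathbb Z_{\geq 0}^m$, write $A=\sum a_i$, $p=d-A$ and $R=\sum r_i$. Call the pair $(a,r)$ {\it admissible} if $p\geq 0$ and, for every $i$,
$$r_i\leq n_i,\qquad p\,r_i\leq R,\qquad
\begin{cases} r_i=n_i & \text{if } a_i=0,\\
R\leq p\,\lfloor (n_i-r_i)/a_i\rfloor & \text{if } a_i>0.\end{cases}$$
In particular $R>0$ forces $p>0$. For an admissible pair set $\beta^i=\bal(n_i-r_i,a_i)$ and
\begin{equation} \label{eq:g}
g(a,r)=\sum_{i<j}\langle\beta^i,\beta^j\rangle+\sum_i r_i(A-a_i)+\sum_i\binom{r_i}{2}-c(\bal(R,p)).
\end{equation}
An admissible pair is {\it reduced} in either of two cases. The first is $R=0$. The second is that more than $p$ of the $r_i$ are non-zero and
$$1\leq\lceil R/p\rceil-r_i\leq d-2\quad\text{whenever } a_i>0 \text{ and } r_i>0.$$

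Our answer to Problem \ref{prob} is the following.

\begin{theorem} \label{main}
For all $d$ and $n_1,\ldots,n_m$ we have
$$\QMC_d(K_{n_1,\ldots,n_m})=2\sum_{i<j}n_in_j+2\max g(a,r),$$
where the maximum is over the reduced pairs $(a,r)$. There are at most $n\,d^m\binom{d+m}{m}$ reduced pairs. If all $n_i\geq d^2$, there are at most $d^{m+1}\binom{d+m}{m}$.
\end{theorem}

\begin{example}
Take $G=K_{7,7,7}$ and $d=7$. Among the pairs with $r=0$ the best value is $41$, at $a=(2,2,3)$. The maximum is at $a=(2,2,2)$, $r=(1,1,1)$, where $g=36+12+0-3=45$. Hence $\QMC_7(K_{7,7,7})=384$. The corresponding eigenvector is an $SU(7)$ singlet in which each part has symmetry type $(3,3,1)$.
\end{example}

When the parts are large we can carry the maximization further. For $m\leq d$, an {\it apportionment} is a vector $a$ of $m$ positive integers with sum $d$. Put
$$F(a)=\sum_{i<j}\min(a_in_j,\,a_jn_i),$$
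and let $\Phi$ be the maximum of $F$ over all apportionments. The hypothesis of the next theorem holds for every sufficiently large blow-up of a given complete multipartite graph.

\begin{theorem} \label{large}
Let $G=K_{n_1,\ldots,n_m}$, and assume that $n_i>d+\sqrt{d(n+1)}$ for all $i$.
\begin{enumerate}
\item If $m\geq d$, then $\QMC_d(G)=n(n-1)-2c(\lambda)$. Here $\lambda$ is the least partition, in dominance order, which has at most $d$ rows and dominates the partition with parts $n_1,\ldots,n_m$.
\item If $m\leq d$, then $\bigl|\QMC_d(G)-2|E|-2\Phi\bigr|\leq 2d^4$. The number $\Phi$ can be computed in $O(m^3d^3)$ arithmetic operations.
\end{enumerate}
\end{theorem}

Theorem \ref{main} yields the exact eigenvalue in time polynomial in $n$ and $d$ for each fixed $m$. We do not know whether exact computation in polynomial time is possible when $m$ and $d$ are both unbounded.

Section \ref{dom} recalls the spectrum of $H_G$ and replaces the Littlewood--Richardson condition by dominance inequalities. Section \ref{app} proves an exchange property of optimal apportionments and turns it into an algorithm. Section \ref{proof} contains Lemma \ref{short}, which determines the shape of the optimal partitions, and derives both theorems from it.

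\section{Contents and dominance order} \label{dom}

We write $\rho\unlhd\lambda$ for dominance order, and $\alpha\cup\beta$ for the partition whose rows are those of $\alpha$ together with those of $\beta$. The facts below are standard, see \cite[Chapter I]{Mac}. Conjugation reverses dominance, and $(\alpha\cup\beta)'=\alpha'+\beta'$. Hence taking unions preserves dominance, and
\begin{equation} \label{eq:union}
c(\alpha\cup\beta)=c(\alpha)+c(\beta)-\langle\alpha,\beta\rangle.
\end{equation}
The function $c$ is strictly increasing in dominance order. Finally, the complete symmetric function $h_\mu$ is a combination, with positive coefficients, of exactly those Schur functions $s_\nu$ for which $\mu\unlhd\nu$.

The sum of all transpositions of $S_n$ acts on the Specht module of shape $\lambda$ by $c(\lambda)$. For $G=K_{n_1,\ldots,n_m}$, the sum of the transpositions along edges is this sum minus the corresponding sums for $S_{n_1},\ldots,S_{n_m}$. Together with Schur--Weyl duality this gives the following known description, see \cite{Ces} and, for the present setting, \cite{KSV, Str}.

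\begin{theorem} \label{spec}
The eigenvalues of $H_G$ for $G=K_{n_1,\ldots,n_m}$ are the numbers
$$2|E|+2\Bigl(\sum_i c(\mu^i)-c(\lambda)\Bigr),$$
where $\mu^i\vdash n_i$, the partition $\lambda\vdash n$ has at most $d$ rows, and $s_\lambda$ occurs in $s_{\mu^1}\cdots s_{\mu^m}$.
\end{theorem}

\begin{definition}
A tuple $(\lambda;\mu^1,\ldots,\mu^m)$ with $\lambda\vdash n$ and $\mu^i\vdash n_i$ is {\it feasible} if $\lambda$ has at most $d$ rows and $\mu^1\cup\cdots\cup\mu^m\unlhd\lambda$. Its {\it gain} is $\sum_i c(\mu^i)-c(\lambda)$. Let $\Gamma$ be the largest gain of a feasible tuple, and call the feasible tuples of gain $\Gamma$ {\it optimal}.
\end{definition}

\begin{lemma} \label{relax}
We have $\QMC_d(K_{n_1,\ldots,n_m})=2|E|+2\Gamma$.
\end{lemma}

\begin{proof}
Let $\rho=\mu^1\cup\cdots\cup\mu^m$, so that $h_\rho=h_{\mu^1}\cdots h_{\mu^m}$. If $s_\lambda$ occurs in $\prod s_{\mu^i}$, then it occurs in $h_\rho$, and so $\rho\unlhd\lambda$. Thus every tuple in Theorem \ref{spec} is feasible. Conversely, if $\rho\unlhd\lambda$, then $s_\lambda$ occurs in $\prod h_{\mu^i}$. It therefore occurs in $\prod s_{\nu^i}$ for some $\nu^i\unrhd\mu^i$, and $c(\nu^i)\geq c(\mu^i)$.
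\end{proof}

For fixed $\mu^i$ it is now easy to find the best $\lambda$. Given $\rho\vdash n$, put
$$P_s=\rho'_1+\cdots+\rho'_s=\sum_j\min(\rho_j,s).$$
The {\it level} of $\rho$ is the least $T\geq 1$ with $P_T\leq Td$. Thus $T\geq 2$ exactly when $\rho$ has more than $d$ rows. A non-empty row of $\rho$ is {\it long} if its length is at least $T$, and {\it short} otherwise.

\begin{lemma} \label{level}
Among the partitions with at most $d$ rows which dominate $\rho$ there is a least one, $\rho^\sharp$. Its first $s$ columns contain $\min(sd,P_s)$ boxes. Suppose that $\rho$ has level $T$, that it has $A$ long rows, and that its short rows contain $R$ boxes. Put $p=d-A$. Then $p\geq0$, and $\rho^\sharp$ is the union of the long rows of $\rho$ with $\bal(R,p)$. If $T\geq 2$, then $p\geq 1$, there are more than $p$ short rows, and
$$p(T-1)<R\leq pT.$$
\end{lemma}

\begin{proof}
A partition $\lambda\vdash n$ has at most $d$ rows and dominates $\rho$ if and only if $\lambda'_1+\cdots+\lambda'_s\leq\min(sd,P_s)$ for all $s$. The right hand side is concave and non-decreasing in $s$, vanishes at $0$, and eventually equals $n$. Its increments are therefore the columns of a partition, which is $\rho^\sharp$.

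We have $P_T=TA+R$ and $P_{T-1}=(T-1)A+R$. The inequality $P_T\leq Td$ gives $R\leq pT$, and so $p\geq 0$. If $T\geq 2$, then $P_{T-1}>(T-1)d$ gives $R>p(T-1)$, and $P_1>d$ gives more than $p$ short rows. In this case $R>0$, so $p\geq1$.

Since $P_s/s$ is non-increasing, $P_s\leq sd$ for all $s\geq T$. Hence column $s$ of $\rho^\sharp$ has height $d$ for $s<T$, height $A+R-p(T-1)$ for $s=T$, and height $\rho'_s$ for $s>T$. These are the columns of the stated union.
\end{proof}

\begin{lemma} \label{gain}
Let $\mu^i=\alpha^i\cup(r_i)\vdash n_i$, where $\alpha^i$ has exactly $a_i$ non-empty rows. Put $A=\sum a_i$, $p=d-A$ and $R=\sum r_i$. Assume that $p\geq 0$. If $R>0$, assume also that $p>0$, that all $r_i\leq R/p$, and that all rows of the $\alpha^i$ have length at least $R/p$. Let
$$\lambda=\alpha^1\cup\cdots\cup\alpha^m\cup\bal(R,p).$$
Then $(\lambda;\mu^1,\ldots,\mu^m)$ is feasible, and its gain is
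\begin{equation} \label{eq:gain}
\sum_{i<j}\langle\alpha^i,\alpha^j\rangle+\sum_i r_i(A-a_i)+\sum_i\binom{r_i}{2}-c(\bal(R,p)).
\end{equation}
\end{lemma}

\begin{proof}
Put $\pi=\bal(R,p)$. If $R>0$, each of the $p$ rows of $\pi$ is at least as long as every $r_i$. So $\pi$ dominates the partition with parts $r_i$, and the tuple is feasible. The rows of $\alpha^i$ are at least as long as $r_i$ and as the rows of $\pi$. Hence $\langle\alpha^i,(r_i)\rangle=a_ir_i$ and $\langle\alpha^i,\pi\rangle=a_iR$. By \eqref{eq:union},
$$c(\mu^i)=c(\alpha^i)+\binom{r_i}{2}-a_ir_i,\qquad
c(\lambda)=\sum_ic(\alpha^i)-\sum_{i<j}\langle\alpha^i,\alpha^j\rangle+c(\pi)-AR.$$
Subtracting gives \eqref{eq:gain}.
\end{proof}

\section{Apportionments} \label{app}

Throughout this section $2\leq m\leq d$. The number of apportionments can be exponential in $d$. We show that some maximizer of $F$ is encoded by a shuffle of two fixed lists, and that the best shuffle can be found quickly.

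A {\it seat} is a pair $(i,k)$ with $1\leq i\leq m$ and $k\geq 1$. We attach to it the interval $[(k-1)/n_i,\,k/n_i]$. The {\it left order} sorts the seats by increasing left endpoint, and the {\it right order} by increasing right endpoint. In both orders ties are broken by the index $i$. An apportionment $a$ {\it occupies} the seats $(i,k)$ with $k\leq a_i$.

\begin{lemma} \label{exchange}
The function $F$ has a maximizer $a$ such that for no $i\neq j$ does the seat $(i,a_i+1)$ precede the seat $(j,a_j)$ in both orders.
\end{lemma}

\begin{proof}
Among the maximizers, choose one for which the sum of the ranks of the occupied seats in the left order is least. Put $x_i=a_i/n_i$, so that
$$F(a)=\sum_{i<j}n_in_j\min(x_i,x_j).$$
Suppose that $(i,a_i+1)$ precedes $(j,a_j)$ in both orders. Then
$$x_i\leq x_j-1/n_j,\qquad x_i+1/n_i\leq x_j.$$
The first inequality shows that $a_j\geq 2$. So raising $a_i$ by one and lowering $a_j$ by one gives another apportionment.

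The term of $F$ indexed by $\{i,j\}$ changes from $n_in_jx_i$ to $n_in_j\min(x_i+1/n_i,\,x_j-1/n_j)$, which is no smaller. Let $\psi(x)=\sum_{k\neq i,j}n_k\min(x,x_k)$. The total change of the other terms is
$$n_i\bigl(\psi(x_i+1/n_i)-\psi(x_i)\bigr)-n_j\bigl(\psi(x_j)-\psi(x_j-1/n_j)\bigr).$$
This is the difference of the slopes of two chords of the concave function $\psi$. Each endpoint of the first chord lies weakly to the left of the corresponding endpoint of the second, so the difference is non-negative. We have found a maximizer with a smaller sum of ranks, a contradiction.
\end{proof}

\begin{lemma} \label{algo}
The number $\Phi$ can be computed in $O(m^3d^3)$ arithmetic operations.
\end{lemma}

\begin{proof}
Fix a number $z$ of the form $k/n_j$ with $0\leq k<d$. Put $k_i=\lfloor n_iz\rfloor$ and $\sigma_i=(i,k_i+1)$. Make two lists of the indices $1,\ldots,m$. The first follows the left order of the $\sigma_i$, and the second follows the reverse of their right order. In a shuffle of the two lists every index is read twice. At its second reading we declare $i$ to be {\it low} and set $a_i=k_i$ if that reading comes from the first list. Otherwise we declare $i$ to be {\it high} and set $a_i=k_i+1$.

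\emph{Claim.} The maximizer $a$ of Lemma \ref{exchange} arises from some $z$ and some shuffle.

Take $z=\max_j(a_j-1)/n_j$, and let $j$ attain this maximum. If $(a_i+1)/n_i\leq z$ for some $i$, then $i\neq j$ and $(i,a_i+1)$ precedes $(j,a_j)$ in both orders, which is excluded. Hence $a_i-1\leq n_iz<a_i+1$, and $a_i\in\{k_i,k_i+1\}$ for all $i$. This tells us which indices should be low and which should be high.

We build the shuffle one letter at a time, subject to two rules. A low index may be read from the first list only after it has been read from the second. A high index may be read from the second list only after it has been read from the first. Suppose that we get stuck. Then the next letter of the first list is a low index $i$ not yet read from the second list, and the next letter of the second list is a high index $j$ not yet read from the first. This says that $\sigma_i=(i,a_i+1)$ precedes $\sigma_j=(j,a_j)$ in both orders, which is excluded. The Claim follows.

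It remains to maximize $F$ over the shuffles which produce an apportionment. A low index has $a_i/n_i\leq z$ and a high index has $a_i/n_i>z$. The low indices are declared in weakly increasing order of $a_i/n_i$, and the high ones in weakly decreasing order. For any arrangement of all indices by weakly increasing $a_i/n_i$ we have
$$F(a)=\sum_j n_j\sum_{i\text{ before }j}a_i.$$
So $F(a)$ can be accumulated along the shuffle with two counters $A_-$ and $A_+$, both initially zero. When $i$ is declared low, we require $k_i\geq 1$, score $n_iA_-$, and then add $k_i$ to $A_-$. When $j$ is declared high, we add $k_j+1$ to $A_+$ and then score $n_j(d-A_+)$. At the end we require $A_-+A_+=d$.

The positions reached in the two lists determine whether a reading is the second one. We are therefore looking for a path of greatest score in an acyclic directed graph whose vertices record these two positions and the two counters. This graph has $O(m^2d^2)$ vertices, each of out-degree at most two. There are at most $md$ values of $z$, which gives the bound.
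\end{proof}

\section{Proof of the main theorems} \label{proof}

Fix an optimal tuple $(\lambda;\mu^1,\ldots,\mu^m)$. Let $\rho=\mu^1\cup\cdots\cup\mu^m$ and let $T$ be its level. Since $c$ is strictly increasing, $\lambda=\rho^\sharp$. Let $\alpha^i$ consist of the long rows of $\mu^i$, let $a_i$ be their number, and put $r_i=n_i-|\alpha^i|$. The numbers $A=\sum a_i$, $p=d-A$ and $R=\sum r_i$ agree with those of Lemma \ref{level}.

\begin{lemma} \label{short}
Each $\mu^i$ has at most one short row, so that $r_i\leq T-1$. If $a_i>0$ and $r_i>0$, then $r_i\geq T-d+2$.
\end{lemma}

\begin{proof}
Suppose that $\mu^i$ has two short rows, of lengths $x\geq y\geq 1$. Replace them by rows of lengths $x+1$ and $y-1$. This lowers $P_s$ by one for $y\leq s\leq x$ and leaves the other $P_s$ unchanged. For these $s$ we have $s<T$, so that $P_s>sd$ before the change. Hence $\min(sd,P_s)$ is unchanged for all $s$, and so is $\rho^\sharp$. But $c(\mu^i)$ has strictly increased, contrary to optimality.

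Now let $a_i>0$ and $r_i>0$. Then $T\geq 2$, and $p(T-1)<R\leq pT$ by Lemma \ref{level}. So our tuple is of the form considered in Lemma \ref{gain}. Move one box from the short row of $\mu^i$ to the first row of $\alpha^i$. Since $T-1\leq (R-1)/p\leq T$, Lemma \ref{gain} applies to the new data as well, and produces a feasible tuple.

Compare the four terms of \eqref{eq:gain} before and after the move. The first does not decrease. The second decreases by $A-a_i$, and the third by $r_i-1$. The partition $\bal(R,p)$ loses a box in column $T$, whose content is at least $T-p$. So the gain changes by at least
$$T-p-(A-a_i)-(r_i-1)=T-d+a_i+1-r_i.$$
By optimality this number is at most zero. As $a_i\geq 1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{relax} we have to show that the maximum of $g$ over the reduced pairs is $\Gamma$. Let $(a,r)$ be any admissible pair. If $R>0$, then $\beta^i$ has exactly $a_i$ non-empty rows, and Lemma \ref{gain} gives a feasible tuple of gain $g(a,r)$. If $R=0$, then $(\beta^1\cup\cdots\cup\beta^m;\beta^1,\ldots,\beta^m)$ is such a tuple by \eqref{eq:union}. Thus $g(a,r)\leq\Gamma$.

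Now take the pair $(a,r)$ of our optimal tuple. If $T=1$, then $R=0$. If $T\geq 2$, then $T=\lceil R/p\rceil$. In both cases Lemmas \ref{level} and \ref{short} show that the pair is admissible and reduced, and that $\Gamma$ equals \eqref{eq:gain}. For fixed $\beta$, the number $\langle\alpha,\beta\rangle$ is the sum over the rows of $\alpha$ of the concave function $x\mapsto\sum_k\min(x,\beta_k)$. So replacing the $\alpha^i$ one at a time by $\beta^i=\bal(n_i-r_i,a_i)$ does not decrease \eqref{eq:gain}. Hence $\Gamma\leq g(a,r)$.

It remains to count the reduced pairs. There are $\binom{d+m}{m}$ vectors $a$ with $A\leq d$. Fix one of them. It belongs to at most one pair with $R=0$. For any other reduced pair put $t=\lceil R/p\rceil$, so that $2\leq t\leq n$. If $a_i=0$, then $r_i=n_i$. If $a_i>0$, then either $r_i=0$ or $r_i=t-\delta_i$ with $1\leq\delta_i\leq d-2$, which makes $d-1$ options. This leaves at most $1+(n-1)(d-1)^m\leq nd^m$ pairs.

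Suppose now that all $n_i\geq d^2$. Fix the options, and fix also $\delta_0=pt-R$, which takes at most $d$ values. Let $q$ be the number of indices with $a_i>0$ and $r_i>0$, and let $S$ be the sum of the $n_i$ with $a_i=0$. Then
$$(p-q)\,t=S+\delta_0-\sum_{i:\,a_ir_i>0}\delta_i.$$
Assume that $q=p$. More than $p$ of the $r_i$ are non-zero, so some $a_i$ vanishes. This gives $d^2\leq S\leq p(d-2)$, which is impossible. Hence $q\neq p$ and $t$ is determined. This leaves at most $1+d(d-1)^m\leq d^{m+1}$ pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Put $u=\min_in_i-d$, so that $u>0$ and $u^2>d(n+1)$. We keep the optimal tuple fixed above. If some $a_j=0$, then $T>n_j$, and Lemma \ref{short} shows that every short row is either a whole part or has length at least $T-d+2$. Therefore
\begin{equation} \label{eq:rows}
\text{if some $a_j=0$, then $\rho$ has more than $d$ rows, all of length at least $u$.}
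\end{equation}

Write $\|\kappa\|^2=\sum_j\kappa_j^2$, so that $2c(\kappa)=\|\kappa\|^2-\|\kappa'\|^2$. For $t>0$ and $x\geq0$ define
$$\varphi_t(x)=2tx-x^2+(x-t)_+^2,$$
where $y_+=\max(y,0)$. This function is concave, vanishes at $0$, and equals $t^2$ for $x\geq t$. Since $\rho\unlhd\lambda$ and $(x-t)_+^2$ is convex,
$$\|\lambda\|^2=2tn-dt^2+\sum_{j=1}^d(\lambda_j-t)^2\geq 2tn-dt^2+\sum_j(\rho_j-t)_+^2.$$
Also $\|\lambda'\|^2\leq dn$. Hence for every $t>0$,
\begin{equation} \label{eq:upper}
2\Gamma\leq\|\rho\|^2-\|\lambda\|^2+dn\leq dn+dt^2-\sum_j\varphi_t(\rho_j).
\end{equation}

\emph{The case $m\geq d$.} Let $\nu$ be the partition with parts $n_i$, and let $\Gamma_0$ be the gain of the feasible tuple $(\nu^\sharp;(n_1),\ldots,(n_m))$. Since $\|(\nu^\sharp)'\|^2\geq n$, we have $2\Gamma_0\geq\|\nu\|^2-\|\nu^\sharp\|^2$. If $m=d$, put $t=u$ and note that $\nu^\sharp=\nu$. If $m>d$, let $t$ be the level of $\nu$, which exceeds $\min_in_i$. In both cases $t\geq u$, and the $d$ rows of $\nu^\sharp$ are the parts $n_i\geq t$ together with rows of length $t$ or $t-1$. So $\|\nu^\sharp\|^2\leq 2tn-dt^2+\sum_i(n_i-t)_+^2+d$, and
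\begin{equation} \label{eq:lower}
2\Gamma_0\geq dt^2-\sum_i\varphi_t(n_i)-d.
\end{equation}

Suppose that some $\mu^i$ has two or more rows. Then $\rho$ has more than $d$ rows, so $T\geq 2$ and $A<d\leq m$. Thus some $a_j=0$, and \eqref{eq:rows} applies. By concavity, $\varphi_t(x)+\varphi_t(y)-\varphi_t(x+y)$ is non-negative and non-decreasing in $x$ and in $y$. At $x=y=u$ it equals $2u^2$ if $2u\leq t$, and $u^2+(t-u)(3u-t)$ if $u\leq t<2u$. Both values are at least $u^2$. Merging the rows of each $\mu^i$ therefore gives
$$\sum_j\varphi_t(\rho_j)\geq\sum_i\varphi_t(n_i)+u^2.$$
With \eqref{eq:upper} and \eqref{eq:lower} this yields $2\Gamma\leq 2\Gamma_0+d(n+1)-u^2<2\Gamma_0$, which is absurd. So $\mu^i=(n_i)$ for all $i$, and $\Gamma=\sum_i\binom{n_i}{2}-c(\nu^\sharp)$. Since $|E|+\sum_i\binom{n_i}{2}=\binom n2$, Lemma \ref{relax} gives (1).

\emph{The case $m\leq d$.} The tuple $(\nu;(n_1),\ldots,(n_m))$ is now feasible, and its gain is non-negative by \eqref{eq:union}. If some $a_j=0$, then \eqref{eq:rows} and \eqref{eq:upper} with $t=u$ give $2\Gamma\leq dn-u^2<0$. Hence all $a_i\geq 1$, and $p\leq d-1$.

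If $T\geq 2$, there are more than $p$ short rows, each of length at least $T-d+2$. So $(p+1)(T-d+2)\leq R\leq pT$, whence $T\leq d^2$ and $R\leq d^3$. If $T=1$, then $R=0$. The partition $\pi=\bal(R,p)$ dominates the partition with parts $r_i$, and so
$$\sum_i\binom{r_i}{2}-c(\pi)\leq\sum_s\binom{\pi'_s}{2}\leq pR.$$
Moreover $\langle\alpha^i,\alpha^j\rangle\leq\min(a_in_j,a_jn_i)$, and $F$ is non-decreasing in each $a_i$. Thus \eqref{eq:gain} gives
$$\Gamma\leq F(a)+(A+p)R\leq\Phi+d^4.$$

In the other direction, let $b$ be an apportionment with $F(b)=\Phi$. The pair $(b,0)$ is admissible, and each of the $b_i$ rows of $\bal(n_i,b_i)$ is longer than $n_i/b_i-1$. Hence
$$\Gamma\geq g(b,0)\geq\sum_{i<j}b_ib_j\bigl(\min(n_i/b_i,\,n_j/b_j)-1\bigr)\geq\Phi-d^2.$$
Statement (2) now follows from Lemmas \ref{relax} and \ref{algo}.
\end{proof}

\end{document}
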